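\documentclass[12pt]{article}

\usepackage[margin=1.30in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Spanning $k$-arc-strong tournaments by path reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou, Bang-Jensen, Zhou and Yan showed that a semicomplete digraph of order at least $2k+1$ has a spanning $k$-arc-strong tournament as soon as it is $(2k-1)$-arc-strong. Their proof goes through Frank's general orientation theorem. We give a short elementary proof: any spanning tournament whose outdegrees are as equal as possible is $k$-arc-strong. The only tools are reversing a path and summing outdegrees. The argument also works when the nonadjacent pairs of vertices form a matching and the order is at least $2k+2$, which answers a question of the same authors.
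\end{abstract}

\section{Introduction}

To form an {\bf orientation} of a digraph, we delete one of the two arcs of each directed $2$-cycle and keep all other arcs. A digraph in which any two distinct vertices are adjacent is {\bf semicomplete}, and it is a {\bf tournament} if it also has no $2$-cycle. The orientations of a semicomplete digraph are therefore its spanning tournaments.

Call a digraph {\bf $k$-arc-strong} if at least $k$ arcs must be deleted to leave a digraph that is not strongly connected. The undirected graphs that can be oriented to have this property were determined by Robbins \cite{Robbins} for $k=1$ and by Nash-Williams for all $k$.

\begin{theorem}[\cite{NW}]
The edges of a graph can be directed so as to form a $k$-arc-strong digraph exactly when the graph is $2k$-edge-connected.
\end{theorem}

Jackson extended the sufficiency part to digraphs.

\begin{theorem}[\cite{Jackson}]
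If a digraph is $2k$-arc-strong, then one of its orientations is $k$-arc-strong.
\end{theorem}

In general $2k$ cannot be lowered. Zhou, Bang-Jensen, Zhou and Yan recently proved that it can be lowered for semicomplete digraphs. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[\cite{ZBZY}]\label{thm:main}
For every $k\ge1$, each $(2k-1)$-arc-strong semicomplete digraph of order $n\ge 2k+1$ has a spanning $k$-arc-strong tournament.
\end{theorem}

\begin{remark}
Neither bound can be reduced. The complete digraph of order $2k$ shows this for the order. For the arc-connectivity it follows from a construction of Bang-Jensen and Jord\'an \cite{BJJ}, as explained in \cite{ZBZY}.
\end{remark}

It is shown in \cite{ZBZY} that a $k$-arc-strong orientation need not exist if we allow nonadjacent pairs that form a path. The case of a matching is left open there, and Question~5.1 of \cite{ZBZY} asks about perfect matchings. A small modification of our proof settles this case.

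\begin{theorem}\label{thm:matching}
Let $k\ge1$. If $D$ is a $(2k-1)$-arc-strong digraph of order $n\ge2k+2$ whose nonadjacent pairs of vertices form a matching, then $D$ has a $k$-arc-strong orientation.
\end{theorem}

\begin{remark}
If the matching is perfect, then $n$ is even and $n-2\ge 2k-1$, so $n\ge2k+2$ holds automatically. Hence the question has a positive answer. For other matchings the bound on $n$ is needed. Deleting one $2$-cycle from the complete digraph of order $n=2k+1$ leaves a $(2k-1)$-arc-strong digraph whose orientations have only $kn-1$ arcs, and thus have a vertex of outdegree less than $k$.
\end{remark}

Theorem~\ref{thm:main} is the arc analogue of a conjecture of Bang-Jensen and Jord\'an. Here {\bf $k$-strong} means that there are more than $k$ vertices and that deleting fewer than $k$ of them always leaves a strongly connected digraph.

\begin{conjecture}[\cite{BJJ}]\label{conj}
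A $(2k-1)$-strong semicomplete digraph of order at least $2k+1$ always has a $k$-strong orientation.
\end{conjecture}

The proof of Theorem~\ref{thm:main} in \cite{ZBZY} applies Frank's orientation theorem for crossing supermodular functions \cite{Frank}. This requires an inequality for every subpartition together with a partition of the complement of each of its members, and these inequalities are checked by convexity estimates. We use no orientation theorem. We take a spanning tournament whose outdegrees are as equal as possible and examine two vertex sets in it. The first shows that no vertex has small degree, and the second shows that no cut is small.

The ingredients have a long history. Reversing a path, and counting arcs in a reachability set when no useful path exists, is the standard method for orientations with degree constraints; see Frank and Gy\'arf\'as \cite{FG}. Its connection with minimizing the sum of squared degrees is studied by Borradaile et al.\ \cite{Egal} and by Frank and Murota \cite{FM}. Identity \eqref{eq:landau} below is the one behind Landau's condition for score sequences \cite{Landau}, and the count \eqref{eq:lower} also appears in \cite{ZBZY}. Bang-Jensen and Yeo \cite{BJY} had earlier found a close link between reaching arc-connectivity $k$ and reaching in- and outdegrees $k$ in a tournament, in the setting where any arc may be reversed. Our contribution is the observation that balancing the degrees already takes care of all the cuts.

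\section{Terminology and preliminaries}

Digraphs are finite and have no loops or parallel arcs; for undefined terms see \cite{BJG}. Let $D=(V,A)$ be a digraph of order $n$. We write $d_D^+(X)$ for the number of arcs from a set $X\subseteq V$ to $V\setminus X$, and $d_D^+(v)$ and $d_D^-(v)$ for the outdegree and indegree of a vertex $v$. Thus $D$ is $k$-arc-strong exactly when $d_D^+(X)\ge k$ for all nonempty proper subsets $X$ of $V$. In that case all outdegrees and indegrees are at least $k$.

Let $T$ be an orientation of $D$. An arc $uv$ of $T$ is {\bf free} if $vu\in A$. So the arcs of $D$ missing from $T$ are precisely the opposites of the free arcs. A {\bf free path} is a directed path of $T$, possibly a single vertex, all of whose arcs are free. Reversing a free path gives another orientation of $D$.

Put $b_T(v)=d_T^+(v)-d_T^-(v)$. We call $T$ {\bf optimal} if it minimizes $\sum_{v\in V}b_T(v)^2$ among all orientations of $D$. Reversing all arcs of both $D$ and $T$ preserves optimality.

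\begin{lemma}[Path reversal, cf.\ \cite{Egal}]\label{lem:path}
If an optimal orientation $T$ of $D$ has a free path from $u$ to $v$, then $b_T(u)\le b_T(v)+2$. When $D$ is semicomplete, this says that
\begin{equation}\label{eq:path}
d_T^+(u)\le d_T^+(v)+1.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $u\ne v$. Reversing the path lowers $b_T(u)$ by $2$, raises $b_T(v)$ by $2$, and changes no other value of $b_T$. The sum of squares changes by $4(b_T(v)-b_T(u)+2)$, which must be nonnegative. In a tournament $b_T(w)=2d_T^+(w)-(n-1)$ for every $w$, which gives \eqref{eq:path}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $D=(V,A)$ be a $(2k-1)$-arc-strong semicomplete digraph of order $n\ge2k+1$, and let $T$ be an optimal orientation of $D$. As $T$ is a tournament, every $X\subseteq V$ satisfies
\begin{equation}\label{eq:landau}
\sum_{w\in X}d_T^+(w)=\binom{|X|}{2}+d_T^+(X).
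\end{equation}

\begin{claim}\label{clm:degree}
All outdegrees and indegrees of $T$ are at least $k$.
\end{claim}

\begin{proof}
By reversing all arcs of $D$ and $T$, it suffices to treat outdegrees. Suppose that $d_T^+(v)<k$. Let $X$ be the set of vertices that have a free path to $v$, and put $x=|X|$ and $q=d_T^+(X)$. By \eqref{eq:path}, every vertex of $X$ has outdegree at most $k$ in $T$. Since $v\in X$, identity \eqref{eq:landau} gives
\begin{equation}\label{eq:upper}
\binom{x}{2}+q<kx.
\end{equation}
No free arc enters $X$, so every arc of $D$ leaving $X$ lies in $T$. Hence $d_D^+(X)=q$, and summing the outdegrees in $D$ over $X$ gives
\begin{equation}\label{eq:lower}
2\binom{x}{2}+q\ge(2k-1)x.
\end{equation}
Subtracting \eqref{eq:upper} from \eqref{eq:lower} yields $\binom{x}{2}>(k-1)x$, so $x>2k-1$. On the other hand, \eqref{eq:upper} yields $\binom{x}{2}<kx$, so $x<2k+1$. Thus $x=2k<n$, and \eqref{eq:upper} now reads $d_D^+(X)<k$. This contradicts the arc-connectivity of $D$.
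\end{proof}

\begin{claim}\label{clm:cut}
Every nonempty proper subset $X$ of $V$ satisfies $d_T^+(X)\ge k$.
\end{claim}

\begin{proof}
Choose a nonempty proper subset $X$ with $d_T^+(X)$ minimum and, subject to this, with $x=|X|$ minimum. Suppose that $d_T^+(X)<k$. Then $2\le x\le n-2$ by Claim~\ref{clm:degree}. Since $d_D^+(X)\ge k$, some arc of $D$ leaving $X$ is missing from $T$. Its opposite is a free arc $uv$ with $u\notin X$ and $v\in X$.

Both $X\cup\{u\}$ and $X\setminus\{v\}$ are nonempty proper subsets of $V$. By the choice of $X$ and by \eqref{eq:landau},
\begin{align*}
0&\le d_T^+(X\cup\{u\})-d_T^+(X)=d_T^+(u)-x,\\
0&< d_T^+(X\setminus\{v\})-d_T^+(X)=x-1-d_T^+(v).
\end{align*}
Adding these gives $d_T^+(u)>d_T^+(v)+1$, contrary to \eqref{eq:path}.
\end{proof}

By Claim~\ref{clm:cut}, the spanning tournament $T$ is $k$-arc-strong, and Theorem~\ref{thm:main} is proved.\hfill$\Box$

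\section{Proof of Theorem~\ref{thm:matching}}

We follow the same two steps, now allowing each vertex to have one non-neighbour.

\begin{proof}
Let $T$ be an optimal orientation of $D=(V,A)$. For every vertex $w$, the number $2d_T^+(w)-b_T(w)$ of its neighbours is $n-1$ or $n-2$. If there is a free path from $u$ to $v$, then Lemma~\ref{lem:path} gives $2d_T^+(u)\le 2d_T^+(v)+3$. So \eqref{eq:path} remains valid. Writing $e(X)$ for the number of adjacent pairs inside $X$, we replace \eqref{eq:landau} by
\begin{equation}\label{eq:general}
\sum_{w\in X}d_T^+(w)=e(X)+d_T^+(X).
\end{equation}

We first show that all outdegrees of $T$ are at least $k$; the same then holds for indegrees by symmetry. Suppose that $d_T^+(v)<k$, and define $X$, $x$ and $q$ as in the proof of Claim~\ref{clm:degree}. Again $q=d_D^+(X)$, and the two counts made there become
\begin{equation}\label{eq:two}
e(X)+q\le kx-1,\qquad 2e(X)+q\ge(2k-1)x.
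\end{equation}
As $e(X)\ge x(x-2)/2$, the first inequality gives $x\le2k+1<n$, and hence $q\ge2k-1$. Subtracting the second inequality from twice the first gives $q\le x-2$. Therefore $x=2k+1$. Now $X$ contains at most $k$ nonadjacent pairs, so $e(X)\ge\binom{x}{2}-k=kx-k$. It follows that $e(X)+q\ge kx$, contrary to \eqref{eq:two}.

Next, call a nonempty proper subset $X$ of $V$ {\bf deficient} if $d_T^+(X)<k$, and suppose that such a set exists. By the degree bounds, every deficient set satisfies $2\le|X|\le n-2$. If $X$ is a smallest deficient set and $w\in X$, then \eqref{eq:general} gives
\[
0<d_T^+(X\setminus\{w\})-d_T^+(X)\le|X|-1-d_T^+(w).
\]
So there is a deficient set $X$ such that
\begin{equation}\label{eq:low}
d_T^+(w)\le|X|-2\quad\text{for all }w\in X.
\end{equation}
Now let $X$ be a largest deficient set satisfying \eqref{eq:low}. Since $d_D^+(X)\ge k$, some free arc $uv$ enters $X$. By \eqref{eq:path} and \eqref{eq:low} we have $d_T^+(u)\le|X|-1$. As $u$ has at least $|X|-1$ neighbours in $X$, identity \eqref{eq:general} gives $d_T^+(X\cup\{u\})\le d_T^+(X)$. Also $X\cup\{u\}\ne V$, because $|X|\le n-2$. Thus $X\cup\{u\}$ is a larger deficient set satisfying \eqref{eq:low}, a contradiction. Hence $T$ is $k$-arc-strong.
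\end{proof}

\section{Conclusion}

Under the hypotheses of Theorem~\ref{thm:main} or Theorem~\ref{thm:matching}, every optimal orientation is $k$-arc-strong. In the semicomplete case, the arc-connectivity assumption was used only to ensure that $D$ is $k$-arc-strong and has all in- and outdegrees at least $2k-1$. These weaker assumptions also suffice for the estimates in \cite{ZBZY}.

Optimality entered the proof of Theorem~\ref{thm:main} only through \eqref{eq:path}, a property of tournaments that survives reversing all arcs. This gives a simple algorithm. Start with any spanning tournament of $D$ and, while some free path violates \eqref{eq:path}, reverse it. Each step lowers the nonnegative integer $\sum_v b_T(v)^2$, which is less than $n^3$. So fewer than $n^3$ reversals produce a $k$-arc-strong tournament.

Finally, the argument rests on the fact that the outdegrees of a tournament determine the sizes of all its arc cuts. It gives no comparable control of vertex cuts, and so it does not settle Conjecture~\ref{conj}.

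\begin{thebibliography}{99}

\bibitem{BJG}
J.~Bang-Jensen and G.~Gutin, \emph{Digraphs: Theory, Algorithms and Applications}, 2nd ed., Springer, London, 2009.

\bibitem{BJJ}
J.~Bang-Jensen and T.~Jord\'an, Spanning $2$-strong tournaments in $3$-strong semicomplete digraphs, \emph{Discrete Math.} 310 (2010), 1424--1428.

\bibitem{BJY}
J.~Bang-Jensen and A.~Yeo, Making a tournament $k$-arc-strong by reversing or deorienting arcs, \emph{Discrete Appl. Math.} 136 (2004), 161--171.

\bibitem{Egal}
G.~Borradaile, J.~Iglesias, T.~Migler, A.~Ochoa, G.~Wilfong and L.~Zhang, Egalitarian graph orientations, arXiv:1212.2178.

\bibitem{Frank}
A.~Frank, Orientations of graphs and submodular flows, \emph{Congr. Numer.} 113 (1996), 111--142.

\bibitem{FG}
A.~Frank and A.~Gy\'arf\'as, How to orient the edges of a graph?, in: \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 353--364.

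\bibitem{FM}
A.~Frank and K.~Murota, Decreasing minimization on M-convex sets: background and structures, arXiv:2007.09616.

\bibitem{Jackson}
B.~Jackson, Some remarks on arc-connectivity, vertex splitting, and orientation in graphs and digraphs, \emph{J. Graph Theory} 12 (1988), 429--436.

\bibitem{Landau}
H.~G.~Landau, On dominance relations and the structure of animal societies. III. The condition for a score structure, \emph{Bull. Math. Biophys.} 15 (1953), 143--148.

\bibitem{NW}
C.~St.~J.~A.~Nash-Williams, On orientations, connectivity and odd-vertex-pairings in finite graphs, \emph{Canad. J. Math.} 12 (1960), 555--567.

\bibitem{Robbins}
H.~E.~Robbins, A theorem on graphs, with an application to a problem of traffic control, \emph{Amer. Math. Monthly} 46 (1939), 281--283.

\bibitem{ZBZY}
T.~Zhou, J.~Bang-Jensen, J.~Zhou and J.~Yan, $k$-arc-strong orientations of semicomplete digraphs, arXiv:2607.17116 (2026).

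\end{thebibliography}

\end{document}
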